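\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,array,booktabs}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}

\title{The Cranston--Li--Su--Wang--Xu (2026) conjecture\\ has a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph whose degrees are all even. Cranston, Li, Su, Wang and Xu conjectured, and Goel proved, that any
nowhere-zero flow of $G$ can be transformed into any other by changing one cycle at a time, without ever creating a
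zero. This holds for flows in a finite abelian group of order at least $4$, and for integer $k$-flows with $k\ge 4$.
We give a short self-contained proof. Goel's proof uses two separate arguments, one for groups and one for integers,
to produce a vertex that the flow enters and leaves with the same value. We replace both by one observation: if $S$
consists of a minimal generating set and its negatives, then the sum of two different elements of $S$ is never in $S$.
The integer case then follows from a single lifting lemma.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper gives a short proof of the conjecture of Cranston, Li, Su, Wang and Xu \cite[Conjecture~4.1]{CLSWX} on
nowhere-zero flows in \emph{even} graphs, the graphs with no vertex of odd degree.

Give each edge of a graph $G$ a reference direction. A \emph{circulation} assigns elements of an abelian group to the
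edges so that inflow equals outflow at each vertex. A \emph{nowhere-zero $A$-flow} is a circulation with values in
$A\setminus\{0\}$, and a \emph{$k$-flow} is an integer circulation with values in $\{\pm1,\dots,\pm(k-1)\}$. A
\emph{step} with \emph{value} $t\ne0$ goes once around a cycle, adding $t$ on the forward edges and $-t$ on the
backward edges. Following Esperet, Hendrey, Lagoutte, Marseloo, Norin and Steiner \cite{EHLMNS}, we write $\cF(G,A)$
for the graph on the nowhere-zero $A$-flows, and $\cF(G,k)$ for the graph on the $k$-flows, in which adjacency means
differing by a step. When these graphs are connected, $G$ is called \emph{$A$-flow-connected} and
\emph{$k$-flow-connected}, respectively.

\begin{theorem}[Goel \cite{Goel}]\label{thm:main}
Every even graph is
\begin{itemize}
\item[(a)] $A$-flow-connected, whenever $A$ is a finite abelian group of order at least $4$;
\item[(b)] $k$-flow-connected, whenever $k$ is an integer and $k\ge4$.
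\end{itemize}
\end{theorem}

We prove part~(a) in Section~\ref{sec:local} and part~(b) in Section~\ref{sec:int}. No cited result is used in the
proofs. Before \cite{Goel}, the theorem was known for even $k$, for even $|A|$ and for very large $|A|$
\cite[Section~4]{CLSWX}. It fails for $\Z_3$ and for $k=3$, already on six parallel edges \cite[Theorem~2.1]{CLSWX}.

The table compares our proof with that of \cite{Goel}, the only earlier one we know. (We have not seen the expanded
version announced there, which is said to add diameter bounds and results on graphs with odd vertices.) A
\emph{balanced pair} consists of two edges along which a flow enters and leaves a vertex with the same value.

\begin{center}
\small
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.57\textwidth}@{\hspace{0.04\textwidth}}>{\raggedright\arraybackslash}p{0.39\textwidth}@{}}
\toprule
Proof in \cite{Goel} & Proof in this paper\\
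\midrule
\multicolumn{2}{@{}l}{\emph{How is a balanced pair reached?}}\\
For (a), by a decomposition of $A$ into cyclic summands and a case analysis on edge colors (Section~4 there). For (b),
by a second, independent argument in $\Z_k$ (Section~6 there).
& By one argument that serves both parts (Proposition~\ref{prop:local}).\\
\addlinespace
\multicolumn{2}{@{}l}{\emph{How do $\Z_k$-flows become $k$-flows?}}\\
By rounding real-valued maps, Tutte's lifting theorem, and separate lemmas for steps with values $1$ and $2$
(Section~7 there).
& By one lemma that treats both values together (Lemma~\ref{lem:lift}).\\
\addlinespace
\multicolumn{2}{@{}l}{\emph{How is the induction organized?}}\\
By an induction over classes of graphs, applied twice, and a further induction for large degrees (Sections~3 and~5
there).
& By one smallest counterexample (Proposition~\ref{prop:red}).\\
\bottomrule
\end{tabular}
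\end{center}

\paragraph{A further theorem.}
We prove part~(a) using only steps whose value is a sum of at most two generators or negatives of generators
(Theorem~\ref{thm:moves}). This extends \cite[Theorem~2.4]{Goel} from cyclic groups to all finite abelian groups, and
it is the reason that one argument suffices for both parts.

\paragraph{Outline of the proof.}
Let $S$ consist of a minimal generating set of $A$ and its negatives, and call an edge small if its value is in $S$. A
smallest counterexample is $4$-regular and has no balanced pair, and we can arrange that each of its cycles has a small
edge. On $n$ vertices there are then more than $n$ small edges, so some cycle of small edges meets a \emph{third} small
edge. The value that must be added along the cycle to balance this third edge is a sum of two elements of $S$, and it
can be chosen outside $S$. Adding it therefore creates no zero, and we have a balanced pair after all. To lift a step
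from $\Z_k$ to the integers, we lift a circulation that is within $1$ of both ends of the step.

The framework comes from earlier work. Balanced pairs, small edges, Lemma~\ref{lem:forest} (for other choices of
steps), the counting of small edges, and the route to~(b) through steps with values $\pm1,\pm2$ are due to Goel
\cite{Goel}. Constant flows, splitting off, and the replacement of a vertex by a triangle appear in \cite{CLSWX}. The
edge maps in Section~\ref{sec:red} are flow-continuous maps in the sense of \cite{DNR}. Adding $2$ along a cycle with
values $\pm1$ is used in \cite[Section~3]{EHLMNS}. Lemma~\ref{lem:lift}~(a) is from the proof of
\cite[Lemma~5.5]{EHLMNS}. Lemma~\ref{lem:lift}~(b) combines a standard argument for Tutte's lifting theorem
\cite{Tutte} with a shift that also occurs in \cite[Lemma~7.6]{Goel}. The new ingredient is the use of the third small
edge together with Lemma~\ref{lem:sum}.

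\section{Definitions and results}\label{sec:words}

\paragraph{Graphs.}
Graphs are finite, need not be connected, and may have loops and parallel edges. A loop contributes $2$ to the degree.
Loops and pairs of parallel edges count as cycles. Read against its reference direction, an edge has the negative of
its value. Nothing below depends on the reference directions, so we choose them as convenient.

\paragraph{Circulations.}
A \emph{unit circulation} is an integer circulation with values in $\{-1,0,1\}$. A directed cycle $Q$ gives a unit
circulation $\chi_Q$, equal to $1$ along $Q$ and $0$ elsewhere, and a step adds $t\chi_Q$. We use the following
standard fact.
\begin{itemize}
\item[$(\ast)$] If $H$ is an integer circulation and $H(e)\ne0$, then $e$ lies on a directed cycle along which $H$ is
positive.
\end{itemize}
To see this, direct the non-zero edges so that their values are positive. If the tail of $e$ could not be reached from
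its head along these edges, the set of vertices that can be reached would have positive inflow and no outflow.

\begin{lemma}[adding a unit circulation]\label{lem:unit}
Let $f$ and $f'$ be both nowhere-zero $A$-flows or both $k$-flows. If $f'=f+t\chi$ for a unit circulation $\chi$, then
$\cF(G,A)$ or $\cF(G,k)$, respectively, has a path from $f$ to $f'$ whose steps have value~$t$.
\end{lemma}
\begin{proof}
We may assume $t\ne0$. Repeated use of $(\ast)$ gives $\chi=\chi_{Q_1}+\dots+\chi_{Q_r}$ with edge-disjoint directed
cycles $Q_i$. Add the terms $t\chi_{Q_i}$ one at a time. At every stage, each edge has its value in $f$ or its value in
$f'$.
\end{proof}

\paragraph{Small edges and moves.}
Until the end of Section~\ref{sec:local}, $A$ is a finite abelian group with $|A|\ge4$, and \emph{flow} means
nowhere-zero $A$-flow. Fix generators $s_1,\dots,s_q$ of $A$, none of which can be omitted, and put
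\[
S=\{\pm s_1,\dots,\pm s_q\},\qquad T=\{s'-s : s,s'\in S\cup\{0\}\}.
\]
Then $S=-S$ and $0\notin S$, and $T$ contains $S$ and $S+S$. Fix an element $a\in S$. An edge is \emph{small} in a flow
if its value lies in $S$.

\begin{definition}\label{def:move}
A \emph{move} replaces a flow $f$ by a flow $f+t\chi$, where $t\in T$ and $\chi$ is a unit circulation. Two flows are
\emph{joined} if a sequence of moves leads from one to the other. As $T=-T$, this is an equivalence relation.
\end{definition}

\begin{theorem}\label{thm:moves}
Any two flows of an even graph are joined.
\end{theorem}

Sections~\ref{sec:red} and~\ref{sec:local} prove this theorem. By Lemma~\ref{lem:unit}, it implies
Theorem~\ref{thm:main}~(a).

\section{Reduction to 4-regular graphs}\label{sec:red}

This section describes a smallest counterexample to Theorem~\ref{thm:moves}. We begin with a lemma that holds in every
graph.

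\begin{lemma}[a small edge on every cycle]\label{lem:forest}
Every flow is joined to a flow in which each cycle has a small edge.
\end{lemma}
\begin{proof}
Among the flows joined to the given one, take one with the most small edges. Suppose that a directed cycle $Q$ has no
small edge, and let $x$ be one of the values along $Q$. As $S$ generates $A$, we can write $a-x=t_1+\dots+t_r$ with all
$t_i\in S$. Add $t_1\chi_Q,t_2\chi_Q,\dots$ in turn, and stop as soon as $Q$ has a small edge; this happens after at
most $r$ additions. Each addition is a move, because only an edge with value $-t_i$ could become zero, and such an edge
is small. The number of small edges has now increased, a contradiction.
\end{proof}

A \emph{constant flow} is a flow $a\chi$, where $\chi$ is a unit circulation with no zero. Call a flow \emph{good} if it
is joined to a constant flow, and \emph{bad} otherwise. Any two constant flows are one move apart, since
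\[
a\chi-a\chi'=2a\cdot\frac{\chi-\chi'}{2}
\]
and $(\chi-\chi')/2$ is a unit circulation. So Theorem~\ref{thm:moves} follows if no even graph has a bad flow.

In a loopless graph, a \emph{balanced pair} of a flow consists of two different edges at a vertex $v$ such that the
value of one towards $v$ equals the value of the other away from $v$. The \emph{weight} of a graph is
$\sum_v2^{\deg v}$.

\begin{proposition}[a smallest counterexample]\label{prop:red}
Let $G$ have least weight among the even graphs with a bad flow. Then $G$ is non-empty, loopless and $4$-regular, and
no bad flow of $G$ has a balanced pair.
\end{proposition}
\begin{proof}
The graph $G$ has an edge, since the empty flow is constant. It has no isolated vertex, since deleting one lowers the
weight. Let $f$ be any bad flow of $G$.

\emph{Loops.} Suppose that $G$ has a loop $\ell$. Lemma~\ref{lem:forest} joins $f$ to a flow in which $\ell$ is small,
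and one more move gives $\ell$ the value $a$. By minimality, moves in $G-\ell$ now make the flow constant on the other
edges. So $f$ is good, a contradiction.

The other two reductions share one observation. Let $G'$ be an even graph of smaller weight. Let
$\varphi\colon E(G)\to E(G')$ be a map such that $g\circ\varphi$ is a circulation of $G$ for every circulation $g$ of
$G'$, with values in $A$ or in $\Z$. Composition with $\varphi$ only copies values, so it takes flows to flows, moves
to moves, and constant flows to constant flows. All flows of $G'$ are good, and hence
\begin{equation}\label{eq:pull}
f\ne g\circ\varphi\quad\text{for every flow $g$ of $G'$.}
\end{equation}

\emph{Balanced pairs.} Suppose that $f$ has the same value on two different edges, directed from $u$ to $v$ and from
$v$ to $w$. Form $G'$ by replacing them with one edge from $u$ to $w$ (a loop if $u=w$). This lowers the degree of $v$
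by $2$ and changes no other degree. Let $\varphi$ send both edges to the new edge and fix all other edges. Giving the
new edge the common value turns $f$ into a flow $g$ of $G'$ with $f=g\circ\varphi$, contrary to~\eqref{eq:pull}. So $f$
has no balanced pair. In particular, no vertex has degree~$2$.

\emph{Large degrees.} Suppose that a vertex $v$ has degree $d\ge6$. Form $G'$ by moving two of the edges at $v$ to a
new vertex $v_1$, moving two others to a new vertex $v_2$, and adding a directed triangle $\Delta$ on $v,v_1,v_2$.
These vertices have degrees $d-2,4,4$. So $G'$ is even, and its weight is smaller because $2^{d-2}+32<2^d$. Let
$\varphi$ be the inclusion of $E(G)$ in $E(G')$. A circulation of $G'$ restricts to a circulation of $G$, as we see by
adding the conservation equations at $v,v_1,v_2$.

Extend $f$ to $G'$ by putting $0$ on $v_1v_2$ and choosing the values on $vv_1$ and $vv_2$ so that conservation holds
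at $v_1$ and $v_2$. It then holds at $v$ too, since the net outflows at these three vertices sum to $0$. Call this
circulation $h$. Each of the three edges of $\Delta$ is zero in $h+z\chi_\Delta$ for exactly one $z\in A$. As
$|A|\ge4$, some $h+z\chi_\Delta$ is a flow. It restricts to $f$, contrary to~\eqref{eq:pull}.
\end{proof}

\section{Reaching a balanced pair: proof of Theorem~\ref{thm:main}~(a)}\label{sec:local}

This section shows that the graph of Proposition~\ref{prop:red} cannot exist.

\begin{lemma}[three elements with sum zero]\label{lem:sum}
If $x,y,z\in S$ and $x+y+z=0$, then $x=y=z$.
\end{lemma}
\begin{proof}
Write each of $x,y,z$ in the form $\pm s_i$. If some index $i$ occurred exactly once, the generator $s_i$ could be
omitted. So all three have the same index. If they were not all equal, two of them would cancel and the third would
be~$0$.
\end{proof}

\begin{proposition}[a third small edge]\label{prop:local}
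In a non-empty loopless $4$-regular graph, every flow is joined to a flow with a balanced pair.
\end{proposition}
\begin{proof}
Let the graph have $n$ vertices, and so $2n$ edges. By Lemma~\ref{lem:forest}, it suffices to consider a flow $f$ whose
non-small edges form a forest. Then at least $n+1$ edges are small, so some component of the subgraph of small edges
has more edges than vertices. This component contains a cycle $Q$ and is not equal to $Q$. Being connected, it has an
edge $e_3$ that is not on $Q$ but meets $Q$ at a vertex $v$.

Let $e_1,e_2$ be the edges of $Q$ at $v$, let $e_4$ be the fourth edge at $v$, and let $y_i$ be the value of $e_i$ away
from $v$. Then $y_1,y_2,y_3\in S$, and $y_1+y_2+y_3=-y_4\ne0$. If both $y_1+y_3$ and $y_2+y_3$ were in $S$,
Lemma~\ref{lem:sum} would give $y_2=y_3=-(y_1+y_3)$, that is, $y_1+y_2+y_3=0$. So by symmetry we may assume that
\[
t=y_1+y_3\notin S .
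\]
Direct $Q$ so that it enters $v$ along $e_1$. All values along $Q$ lie in $S$ and $-t$ does not, so $f+t\chi_Q$ is a
flow. It is one move from $f$, as $t\in T$. In this flow $e_1$ has the value $-y_1+t=y_3$ towards $v$, while $e_3$
still has the value $y_3$ away from $v$ (Figure~\ref{fig:move}).
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>={Stealth[length=2mm]},font=\small]
\foreach \dx/\va/\vb in {0/{y_1}/{y_2},6.5/{-y_3}/{y_2+t}} {
  \begin{scope}[xshift=\dx cm]
    \fill (0,0) circle (1.6pt) node[below=4pt] {$v$};
    \draw[->,thick] (0,0) -- node[left=4pt] {$\va$} (-1,1);
    \draw[->,thick] (0,0) -- node[right=4pt] {$\vb$} (1,1);
    \draw[->,thick] (0,0) -- node[left=4pt] {$y_3$} (-1,-1);
    \draw[->,thick,gray] (0,0) -- node[right=4pt] {$y_4$} (1,-1);
    \draw[dashed] (-1,1) to[bend left=60] node[above] {$Q$} (1,1);
  \end{scope}
}
\draw[->,very thick] (2.5,0) -- node[above] {$+\,t\chi_Q$} (4,0);
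\end{tikzpicture}
\caption{The move with $t=y_1+y_3$. Afterwards the two edges on the left of $v$ are a balanced pair.}
\label{fig:move}
\end{figure}

\begin{proof}[Proof of Theorems~\ref{thm:moves} and~\ref{thm:main}~(a)]
Suppose that some even graph has a bad flow, and take $G$ as in Proposition~\ref{prop:red}. By
Proposition~\ref{prop:local}, a bad flow of $G$ is joined to a flow with a balanced pair. That flow is also bad, which
contradicts Proposition~\ref{prop:red}. This proves Theorem~\ref{thm:moves}, and Lemma~\ref{lem:unit} turns the moves
into steps.
\end{proof}

\begin{remark}\label{rem:three}
The triangle is needed only when $S$ has an element of order $3$. Otherwise Lemma~\ref{lem:sum} gives
$y_1+y_3\notin S$ at once, and the proof of Proposition~\ref{prop:local} works whenever all degrees are at least $4$.
This covers $\Z_k$ with $k\ge4$ and $S=\{\pm1\}$, so part~(b) does not need the triangle.
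\end{remark}

\section{Integer flows: proof of Theorem~\ref{thm:main}~(b)}\label{sec:int}

This section applies Theorem~\ref{thm:moves} with $A=\Z_k$, where $k\ge4$, and $S=\{\pm1\}$. A move then adds
$(s'-s)\chi$ modulo $k$, where $s,s'\in\{-1,0,1\}$ and $\chi$ is a unit circulation. The \emph{residue} of a $k$-flow
is its reduction modulo $k$, which is a nowhere-zero $\Z_k$-flow.

\begin{lemma}[lifting a move]\label{lem:lift}
Let $F$ be a $k$-flow of a graph $G$, with residue $f$. The component of $F$ in $\cF(G,k)$ contains
\begin{itemize}
\item[(a)] every $k$-flow with residue $f$;
\item[(b)] some $k$-flow with residue $f'$, for each nowhere-zero $\Z_k$-flow $f'$ that is one move from $f$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Two $k$-flows with the same residue differ on each edge by $-k$, $0$ or $k$. So their difference is $k$ times a
unit circulation, and Lemma~\ref{lem:unit} applies.

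(b) Write $f'\equiv f+(s'-s)\chi$ as above. Consider the integer circulations that are congruent to $F-s\chi$ modulo
$k$ and have all values in $[-k,k]$; one of them is $F-s\chi$ itself. Let $H$ be one with the fewest values $\pm k$. If
$|H(e)|=k$ for some edge $e$, then $(\ast)$ gives a directed cycle $Q$ through $e$ along which $H$ is positive. The
values of $H-k\chi_Q$ along $Q$ lie in $(-k,0]$, contrary to the choice of $H$. So $|H|\le k-1$ on every edge.

Now $H+s\chi$ and $H+s'\chi$ have all values in $[-k,k]$. They reduce modulo $k$ to $f$ and $f'$, which have no zero,
so both are $k$-flows. The first is in the component of $F$ by~(a), and the second is in the same component by
Lemma~\ref{lem:unit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(b)]
Let $F$ and $F'$ be $k$-flows of an even graph $G$. By Theorem~\ref{thm:moves}, a sequence of moves leads from the
residue of $F$ to the residue of $F'$. Applying Lemma~\ref{lem:lift}~(b) to these moves in turn, we find in the
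component of $F$ a $k$-flow with the same residue as $F'$. By Lemma~\ref{lem:lift}~(a), this component contains $F'$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CLSWX}
D.~W. Cranston, J.~Li, B.~Su, Z.~Wang and N.~Xu,
\emph{Reconfiguration of nowhere-zero flows}, arXiv:2606.24685, 2026.

\bibitem{DNR}
M.~DeVos, J.~Ne\v{s}et\v{r}il and A.~Raspaud,
\emph{On edge-maps whose inverse preserves flows or tensions},
in: Graph Theory in Paris, Trends in Mathematics, Birkh\"auser, 2007, 109--138.

\bibitem{EHLMNS}
L.~Esperet, K.~Hendrey, A.~Lagoutte, M.~Marseloo, S.~Norin and R.~Steiner,
\emph{Nowhere-zero flow reconfiguration}, arXiv:2512.17342, 2025.

\bibitem{Goel}
D.~Goel, \emph{The Cranston--Li--Su--Wang--Xu (2026) conjecture is true},
arXiv:2610.40863, version of November~10, 2026.

\bibitem{Tutte}
W.~T. Tutte, \emph{A contribution to the theory of chromatic polynomials},
Canadian Journal of Mathematics \textbf{6} (1954), 80--91.

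\end{thebibliography}

\end{document}
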